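\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title{Anchored Atoms and Subgame Perfection\\ with Simultaneous Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous dynamic games with simultaneous moves may have no subgame-perfect equilibrium unless a public randomization device is added. We determine the laws of motion for which no such device is needed. An equilibrium exists whenever the transition induced by mixed actions is weakly atomically continuous at pure action profiles. This one condition yields the known existence theorems for continuous games with atomless transitions, for norm-continuous transitions, and for perfect information. It also admits transitions outside all three classes. For locally connected action sets, such as convex sets and fixed finite sets, we obtain an exact characterization. A law of motion guarantees existence, for all payoffs and in the presence of additional sequential decisions, if and only if simultaneous actions cannot move its atoms and a one-person control problem always has a solution. The problem is to minimize the probability that two draws of a future state coincide.
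\end{abstract}

\newpage

\section{Introduction}\label{sec:introduction}

Dynamic games with observed actions describe repeated interaction in a changing environment. In each period the players learn the current state and choose actions that influence the distribution of the next state. The model goes back to the stochastic games of \citet{Shapley1953}. It is the usual setting for oligopoly with investment, the exploitation of common resources, and bargaining under uncertainty. In these applications actions are typically continuous, several players often act at once, and predictions rest on subgame-perfect equilibrium.

Equilibrium is known to exist when there are finitely many moves at each stage and payoffs are continuous \citep{FL1983}. It also exists with compact action sets when the players move one at a time and there is no uncertainty \citep{Harris1985,HL1987,HLRR1990}.

Outside these cases, existence depends on the law of motion. \citet{HRR1995} give a two-stage game with simultaneous moves and no subgame-perfect equilibrium, and they restore existence by adding a public randomization device at every stage. \citet{LM2003} show that chance moves can cause the same failure under perfect information. Three general theorems do without a device. \citet{MP2003} require transitions to be continuous in actions in the total variation norm, an assumption they single out as strong; see also \citet{Solan1998}. \citet{HS2020} allow weak continuity but require atomless transitions. \citet{CHSX2026} allow atoms under perfect information. They show that weak atomic continuity of Nature's transitions is sufficient there, and necessary when a player chooses the parameter of the transition. None of the three theorems contains another, and the last is false for simultaneous moves. We are left with the general question: which laws of motion guarantee a subgame-perfect equilibrium?\footnote{We keep the assumption that actions are observed. \citet{GMP2026} prove the existence of sequential equilibrium under noisy observation. Their assumption excludes the exact observation of a continuum of actions.}

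Our answer begins with a condition that we call \emph{atomic continuity under mixing}. The collision probability of a distribution is the probability that two independent draws from it coincide. Weak atomic continuity, a notion due to \citet{EK1994}, asks this probability to vary continuously with the state and the actions. We ask that it also converge when a pure action profile is approached by mixed profiles, at states where at least two players have a choice.

Under this condition a subgame-perfect equilibrium exists, for finite and infinite horizons. The result contains the existence theorems of \citet{HRR1995} and \citet{CHSX2026} and the theorem of \citet{HS2020} for continuous games. It also yields the theorem of \citet{MP2003} for Borel state spaces and bounded payoffs. It applies as well to games covered by none of these results. One example has a state that stays put with positive probability and otherwise follows an atomless law that is only weakly continuous in the actions.

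Our main result is an exact characterization. Say that a law of motion guarantees existence if an equilibrium exists for all continuous payoffs, even after deterministic sequential decisions that leave the law of motion unchanged are added. With locally connected action sets, this happens if and only if two requirements hold. First, atoms are \emph{anchored}: when players move simultaneously, a small change of action may alter the mass of an atom but not its location. Second, a single decision maker who controls all the actions, pays continuous costs, and minimizes the collision probability at a given date always has an optimal policy. Neither requirement refers to the topology of the states, and the converse does not assume that any player can choose the state. If either fails, two additional players suffice for a finite-horizon game without equilibrium.

Anchoring matters because a player who randomizes creates public events, just as Nature does. Suppose that two nearby actions lead to two distinct atoms. Later play may then have to differ across these atoms. As the actions approach each other, the atoms merge, and the lottery over continuations disappears. A player who moves alone need not randomize, so the problem does not arise under perfect information. A player who moves together with an opponent can be forced to randomize. The example in Section~\ref{sec:example} isolates this effect.

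The proofs rest on two observations. The first concerns limits of finite games whose continuation payoffs ignore past actions. Conditioning an equilibrium of such a game on a small neighborhood of an action profile gives a mixed profile close to a pure one. Our condition then shows that the limiting payoff at that profile is feasible. This replaces the convexity assumed by \citet{SZ1990} and supplied by public randomization or atomlessness in later work. The second observation is that a family of control problems is always solvable exactly when it can be made continuous by a finer topology on the states. This connects the one-person problem to the existence theorem.\footnote{We use two ideas of \citet{CHSX2026}: their integration result, in the sequential form of Lemma~\ref{lem:integral}, and the entry game at the end of their counterexample. Approximation by finite games follows \citet{HLRR1990} and \citet{HRR1995}. The construction of strategies from promised payoffs follows \citet{MP2003}, \citet{RR2002}, and \citet{HS2020}.}

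Section~\ref{sec:example} gives the example, and Section~\ref{sec:model} sets out the model. The conditions and theorems appear in Section~\ref{sec:results}, followed by concluding remarks in Section~\ref{sec:conclusion}. The Appendix contains all proofs.

\section{An illustrative example}\label{sec:example}

The following two-player, two-stage game $\Gamma^\epsilon$, with $\epsilon\in[0,1]$, is a variation on the example of \citet{HRR1995}. In the first stage, player~1 chooses $x\in[-1,1]$ while player~2 chooses $e\in\{0,1\}$. Nature then draws a state $(z,e,\omega)\in[-1,1]\times\{0,1\}\times[0,1]$ from
\[
K^\epsilon(x,e)=\tfrac34\,\delta_{(\epsilon x,\,e,\,0)}
+\tfrac14\,\delta_{(x,e)}\otimes\mathrm{Leb}.
\]
Having observed the actions and the state, player~1 chooses $k\in\{-1,1\}$ while player~2 chooses $l\in\{-1,1\}$. The payoffs are
\[
u_1=kl-(x+e-\tfrac12)^2,\qquad u_2=zl+ek.
\]
At any state with $z\ne0$, both players must choose the sign of $z$. If $e=1$ has probability $p$, player~1's expected first-stage loss is $(x+p-\frac12)^2+p(1-p)$.

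For every $\epsilon$, the transition is weakly continuous and has one atom, of mass $\frac34$. It is therefore weakly atomically continuous. It is neither atomless nor norm continuous. The parameter $\epsilon$ only determines whether the atom moves with $x$.

Suppose that $\epsilon=0$. Let the players randomize uniformly at the atom. At states with $z=0$ and $\omega>0$, let both choose $1$ if $\omega>\frac12$ and $-1$ otherwise. These are second-stage equilibria, and they give player~1 the continuation payoff $\frac14$ after every first-stage profile. With $p=\frac12$, his best choice is $x=0$. The expectation of $k$ is then zero, so player~2 is willing to randomize. We have a subgame-perfect equilibrium.

Suppose next that $\epsilon>0$. After any $x\ne0$, the state $z$ has the sign of $x$, and player~1 receives the largest possible continuation payoff, which is one. If $p\ne\frac12$, his unique best reply is thus $x=\frac12-p$. Player~2's gain from $e=1$ equals the sign of $x$. She chooses $e=1$ if $p<\frac12$ and $e=0$ if $p>\frac12$, a contradiction in both cases.

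This leaves $p=\frac12$. Player~1's payoffs from $x\ne0$ approach $\frac34$ without reaching it. He must therefore choose $x=0$ and obtain $kl=1$ almost surely. Since the players randomize independently, $k$ is pure at the atom. Its expectation after $(x,e)=(0,1)$ then has absolute value at least $\frac34-\frac14$. This expectation is player~2's gain from $e=1$, so she is not indifferent. No subgame-perfect equilibrium exists.

What player~1 needs is a fair lottery between a small positive and a small negative action. Such a lottery keeps player~2 indifferent and permits coordination after each outcome. When $\epsilon>0$, it splits the atom in two, and the two parts merge only in the limit.

\section{Model}\label{sec:model}

By a \emph{Borel space} we mean a Borel subset of a compact metric space, with the relative topology. Every Polish space is homeomorphic to one. All metrics are denoted by $d$ and are bounded by one, and measurable means Borel measurable. We write $\PP(S)$ for the probability measures on $S$ and $\Rightarrow$ for weak convergence.

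The set $I$ of players is finite. At date $t=0,1,\ldots$, the state lies in a nonempty Borel space $S_t$. Player $i$ chooses from a nonempty compact set $A_{ti}(s)$ in a compact metric space $X_{ti}$, and the correspondence $A_{ti}$ is continuous. Put
\[
X_t=\prod_iX_{ti},\qquad A_t(s)=\prod_iA_{ti}(s),\qquad D_t=\{(s,a):a\in A_t(s)\}.
\]
The next state is drawn from a weakly continuous transition probability $K_t\colon D_t\to\PP(S_{t+1})$. We call $(S_t,A_t,K_t)_{t\ge0}$ a \emph{law of motion}.

A \emph{game} on this law of motion has the payoff vector
\[
f(s_0,s_1,\ldots)+\sum_{t\ge0}g_t(s_t,a_t),
\]
where $f\colon\prod_tS_t\to\R^I$ and $g_t\colon D_t\to\R^I$ are continuous and $M=\|f\|_\infty+\sum_t\|g_t\|_\infty$ is finite. Finite-horizon games and discounted stochastic games are special cases. The state may record any part of the past. Letting it record everything gives the games of almost perfect information.\footnote{Polish action spaces can be embedded in the Hilbert cube. A payoff defined on the closed set of consistent paths extends to $\prod_tS_t$ by the Tietze theorem.}

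A history is a list $(s_0,a_0,\ldots,s_t)$ with $a_k\in A_k(s_k)$. All histories are public, and every state in $S_{k+1}$ counts as a possible successor, whatever its probability. A strategy assigns a distribution over feasible actions to each history in a measurable way. A profile is a subgame-perfect equilibrium (SPE) if no player gains by deviating after any history. The players randomize independently and have no correlation device.

A player is \emph{active} at a state if she has more than one action there. A state is \emph{simultaneous} if at least two players are active. Let $\Delta_t(s)$ be the set of product measures on $A_t(s)$ when $s$ is simultaneous, and the set of Dirac measures on $A_t(s)$ otherwise. For a distribution $\alpha$ over action profiles, write $K_t(s,\alpha)=\int K_t(s,a)\,\alpha(da)$.

\section{Results}\label{sec:results}

We first give a sufficient condition for existence. We then identify the laws of motion that guarantee existence.

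\paragraph{Atomic continuity under mixing.}
The \emph{collision probability} of a measure $\mu$ is
\[
c(\mu)=\sum_y\mu\{y\}^2.
\]
Following \citet{EK1994}, write $\mu_m\Rightarrow_a\mu$ if $\mu_m\Rightarrow\mu$ and $c(\mu_m)\to c(\mu)$. The transition $K_t$ is weakly atomically continuous if $c(K_t(s,a))$ is continuous on $D_t$. A law of motion satisfies \emph{atomic continuity under mixing} if, at every date,
\begin{equation}\label{eq:acm}
s_m\to s,\quad \alpha_m\in\Delta_t(s_m),\quad \alpha_m\Rightarrow\delta_a
\quad\Longrightarrow\quad
c(K_t(s_m,\alpha_m))\to c(K_t(s,a)).
\end{equation}
Weak convergence of $K_t(s_m,\alpha_m)$ to $K_t(s,a)$ is automatic, so \eqref{eq:acm} says that $K_t(s_m,\alpha_m)\Rightarrow_aK_t(s,a)$.

At a date without simultaneous states, \eqref{eq:acm} is weak atomic continuity. It holds for atomless transitions, since $c$ is then zero, and hence under public randomization. It holds for weakly atomically continuous transitions when the action sets are fixed and finite. It also holds for
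\[
K_t(s,a)=(1-\pi(s,a))\,\delta_{\varphi(s)}+\pi(s,a)\,K'(s,a),
\]
where $\pi$ and $\varphi$ are continuous and $K'$ is atomless and weakly continuous. In that case $c(K_t(s,\alpha))=(1-\int\pi(s,a)\,\alpha(da))^2$.

In Section~\ref{sec:example}, let player~1 choose $x=\pm1/m$ with equal probabilities. The collision probability is $\frac9{16}$ if $\epsilon=0$ and $\frac9{32}$ if $\epsilon>0$. At $x=0$ it is $\frac9{16}$. Condition \eqref{eq:acm} holds in the first case and fails in the second.

\begin{theorem}\label{thm:existence}
If the law of motion satisfies atomic continuity under mixing, every game on it has an SPE. The equilibrium can be chosen pure at all dates without simultaneous states.
\end{theorem}

The theorem comes from a result about a single stage. Drop the date, let $S'$ be the next state space, and let $C\subseteq\R^I$ be a compact cube containing all payoffs under consideration. Suppose that $F\colon S'\rightrightarrows C$ has nonempty values and a closed graph. With $\int F\,d\mu$ denoting the set of integrals of measurable selections, put
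\[
G(s,a)=g(s,a)+\int F\,dK(s,a).
\]
These sets need not be convex. Measurable functions $v_m\colon S'\to C$ \emph{approach} $F$ if $m_k\to\infty$, $y_k\to y$, and $v_{m_k}(y_k)\to q$ together imply $q\in F(y)$.

Take $s_m\to s$, functions $v_m$ approaching $F$, and finite sets $B_{mi}\subseteq A_i(s_m)$ converging to $A_i(s)$ in the Hausdorff metric. Let $\alpha_m\in\Delta(s_m)$ be a Nash equilibrium of the game with action sets $B_{mi}$ and payoffs
\[
u_m(a)=g(s_m,a)+\int v_m\,dK(s_m,a).
\]
Let $\lambda_m\in\PP(X\times C)$ be the distribution of $(a,u_m(a))$ under $\alpha_m$. If $\lambda_m\Rightarrow\lambda$, we call $\lambda$ a \emph{limit of finite equilibria at $s$}.

\begin{proposition}\label{prop:limit}
Under \eqref{eq:acm}, there is a measurable function $u(s,\lambda,a)\in G(s,a)$ with the following property. If $\lambda$ is a limit of finite equilibria at $s$, then its marginal on $X$ is a Nash equilibrium of the game with action sets $A_i(s)$ and payoffs $u(s,\lambda,\cdot)$. The payoff of this equilibrium is the mean payoff under $\lambda$.
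\end{proposition}

The topology of the states enters Theorem~\ref{thm:existence} only through its hypotheses, so we are free to change it. A \emph{refinement} of a law of motion gives each $S_t$ a finer topology with the same Borel sets, under which $S_t$ is still a Borel space and all transitions are still weakly continuous. Feasible sets and payoffs remain continuous, and strategies and equilibria are unaffected. A change of topology of this kind recovers the theorem of \citet{MP2003} in our setting.

\begin{corollary}\label{cor:mp}
Let $f=0$, and let $A_{ti}$, $g_t$, and $K_t$ be merely measurable. Suppose that $g_t(s,\cdot)$ is continuous and $K_t(s,\cdot)$ is continuous in total variation, for all $t$ and $s$. Then an SPE exists.
\end{corollary}

\paragraph{Anchored atoms and collision problems.}
The atoms of a law of motion are \emph{anchored} if the function
\[
a_i\longmapsto K_t(\{y\}\mid s,a_i,a_{-i})
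\]
is continuous on $A_{ti}(s)$, for every simultaneous state $s\in S_t$ and all $y$, $i$, and $a_{-i}$.

A \emph{collision problem} consists of a date $T$ and continuous costs $\xi_t\colon X_t\to\R$ for $t\le T$. One decision maker chooses all action profiles and minimizes the expectation of $c(K_T(s_T,a_T))+\sum_{t\le T}\xi_t(a_t)$. Starting from $R_T=c\circ K_T$, the Bellman equations are
\begin{equation}\label{eq:bellman}
W_t(s)=\inf_{a\in A_t(s)}\{R_t(s,a)+\xi_t(a)\},\qquad
R_{t-1}(s,a)=\int W_t\,dK_{t-1}(s,a).
\end{equation}
These functions are bounded and upper semicontinuous, hence measurable. The problem is \emph{solvable} if the infimum is attained for all $t\le T$ and all $s\in S_t$.

The characterization concerns existence that survives when a law of motion is placed inside a larger model. An \emph{extension} adds finitely many players and inserts finitely many stages before each date. At an inserted stage, one player chooses from a nonempty compact set that depends continuously on the current state. Her choice is appended to the state as a new coordinate, and nothing else changes. At the original dates, the added players are inactive and the added coordinates stay fixed. The original coordinate determines the feasible sets and moves according to $K_t$, as before. Inserted choices can thus affect payoffs, but they bring in no chance moves and no simultaneous moves.

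We say that the action sets are \emph{locally connected} if the following holds whenever $a_i\in A_{ti}(s)$. Every neighborhood $U$ of $a_i$ contains a neighborhood $U'$ of $a_i$ such that, for all simultaneous states $s'$ close enough to $s$, the set $A_{ti}(s')\cap U'$ lies in a connected subset of $A_{ti}(s')\cap U$. Convex feasible sets in a normed space qualify. So do fixed finite sets and products of the two kinds. Nothing is required at dates without simultaneous states.

\begin{theorem}\label{thm:characterization}
For a law of motion with locally connected action sets, the following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Every game on every extension has an SPE.
\item The atoms are anchored, and every collision problem is solvable.
\item Some refinement satisfies atomic continuity under mixing.
\end{enumerate}
The implications from (iii) to (i) and from (i) to (ii) hold for arbitrary action sets. If (ii) fails, there is a finite-horizon game without an SPE on an extension with two additional players.
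\end{theorem}

By the equivalence of (i) and (iii), Theorem~\ref{thm:existence} reaches every such law of motion that guarantees existence, once the topology is chosen correctly. Statement (ii) can be checked without finding that topology.

Suppose that feasible sets are convex. If the state records the last action profile, atoms are anchored exactly when transitions out of simultaneous states are atomless. At such states, the assumption of \citet{HS2020} is therefore necessary. If transitions are deterministic, all collision problems are solvable. Existence is then guaranteed exactly when, at simultaneous states, the next state does not depend on the actions.

Solvability is weaker than weak atomic continuity. It is enough that $c(K_t(s,\cdot))$ be continuous for each $s$, and that joint continuity fail only on a set of states that is null under every $K_{t-1}(s',a')$. In that case $W_T$ is continuous off the null set, and all earlier functions in \eqref{eq:bellman} are continuous. If a player picks the state directly, no state is null, and solvability reduces to the weak atomic continuity of \citet{CHSX2026}.

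\section{Conclusion}\label{sec:conclusion}

For locally connected action sets, we have identified the laws of motion under which dynamic games with observed actions always have a subgame-perfect equilibrium. Only two things can go wrong. Simultaneous actions may move an atom, or atoms may merge in a way that leaves a single decision maker without an optimal policy. Norm continuity, atomlessness, and weak atomic continuity under perfect information are three ways to exclude both.

The characterization is uniform over payoffs and inserted decisions, so a particular game may have an equilibrium even when its law of motion violates (ii). For arbitrary compact action sets, we have a sufficient condition and a necessary condition but do not claim their equivalence. The equilibria we construct depend on the history, which cannot be avoided in general, since stationary equilibria may fail to exist \citep{LMc2015}.

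\appendix

\section{Appendix}\label{app:proofs}

Measurable selection and maximum theorems are taken from \citet{AB2006}. A correspondence with a closed graph and values in a compact metric space is measurable. Weak convergence on a Borel space is the same as weak convergence in the surrounding compact space. The function $c$ is upper semicontinuous, because $c(\mu)$ is the $\mu\otimes\mu$-measure of the diagonal. We use three further results.

\begin{itemize}
\item If $\mu_m\Rightarrow_a\mu$ and $\mu\{y\}>0$, there are $y_m\to y$ with $\mu_m\{y_m\}\to\mu\{y\}$ \citep[Lemma~2.5(a)]{EK1994}.
\item If $\nu$ is a finite atomless measure and $F$ is a measurable correspondence with nonempty compact values in $C$, then $\int F\,d\nu=\int\operatorname{co}F\,d\nu$ \citep{Aumann1965}.
\item Let $P$ be a measurable transition probability from a Borel space $E$ to a Borel space $Y$. Let $F\colon E\times Y\rightrightarrows C$ be measurable with nonempty compact values. Then there is a jointly measurable $\rho(e,r,y)\in F(e,y)$, defined for $r\in\int F(e,\cdot)\,dP(e)$, such that $\int\rho(e,r,y)\,P(dy\mid e)=r$ \citep[Section~2]{Mertens2003}.
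\end{itemize}

\subsection{Proof of Proposition~\ref{prop:limit}}

The first lemma is a sequential form of Proposition~1 in \citet{CHSX2026}.

\begin{lemma}\label{lem:integral}
Let $\mu_m\Rightarrow_a\mu$ on $S'$, and let $(v_m)$ approach $F$. If $\int v_m\,d\mu_m\to r$, then $r\in\int F\,d\mu$.
\end{lemma}

\begin{proof}
Let $\gamma_m$ be the distribution of $(y,v_m(y))$ under $\mu_m$. View it as a measure on the product of $C$ with the compact space containing $S'$, and pass to a subsequence with $\gamma_m\Rightarrow\gamma$. The first marginal of $\gamma$ is $\mu$, and its mean payoff is $r$. Every point in the support of $\gamma$ is a limit of points $(y_m,v_m(y_m))$. Hence $\gamma$ is concentrated on the graph of $F$.

Write $\gamma=\mu(dy)\,\kappa_y(dq)$. Since $\gamma_m$ lies on the graph of a function, $c(\gamma_m)=c(\mu_m)$. Upper semicontinuity of $c$ gives
\[
\sum_y\mu\{y\}^2c(\kappa_y)=c(\gamma)\ge\lim_mc(\mu_m)=\sum_y\mu\{y\}^2.
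\]
So at each atom $y$ of $\mu$, the measure $\kappa_y$ is a unit mass at some $q_y\in F(y)$. On the atomless part of $\mu$, the mean of $\kappa_y$ belongs to $\operatorname{co}F(y)$ almost everywhere. Aumann's theorem gives a selection of $F$ with the same integral over that part. After a change on a null set, we may take it measurable and feasible everywhere. Assigning it the value $q_y$ at each atom yields a selection with integral $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Pure profiles belong to $\Delta(s)$, so \eqref{eq:acm} implies weak atomic continuity. Lemma~\ref{lem:integral}, applied to selections of $F$, shows that $G$ has a closed graph. Its values are nonempty and compact. For each $i$, fix a measurable selection $p^i$ of $G$ that minimizes coordinate $i$.

Fix a refining sequence of finite measurable partitions of $X$ with mesh tending to zero. Let $\bar u(\lambda,a)$ be the coordinatewise upper limit of the $\lambda$-averages of the payoff $q$ over the cells containing $a$, with $0/0=0$. This function is jointly measurable. By martingale convergence, it is a version of the conditional mean of $q$ given $a$.

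Now let $\lambda$ be a limit of finite equilibria at $s$, with marginal $\alpha$ on $X$ and mean payoff $r$. As a limit of product measures, $\alpha=\bigotimes_i\alpha_i$. It is concentrated on $A(s)$. The equilibrium payoffs $r_m=\int u_m\,d\alpha_m$ converge to $r$.

\medskip
Step 1. We show that
\begin{equation}\label{eq:feasible}
\bar u(\lambda,a)\in G(s,a)\qquad\text{for $\alpha$-almost every }a.
\end{equation}
For each $i$, choose refining finite partitions of $X_i$ with mesh tending to zero and with $\alpha_i$-null cell boundaries. Let $P_k(a)$ be the cell containing $a$ in the product of the $k$th partitions. For almost every $a$, all these cells have positive $\alpha$-measure, and the $\lambda$-average of $q$ over $P_k(a)\times C$ converges to $\bar u(\lambda,a)$. Fix such a point $a\in A(s)$.

The set $P_k(a)\times C$ is a continuity set of $\lambda$. We can therefore choose $m_k\uparrow\infty$ such that $\alpha_{m_k}(P_k(a))>0$ and the averages of $q$ over this set under $\lambda_{m_k}$ and $\lambda$ differ by less than $1/k$. Let $\beta_k$ be $\alpha_{m_k}$ conditioned on $P_k(a)$. The cell is a product set, so $\beta_k\in\Delta(s_{m_k})$. Moreover $\beta_k\Rightarrow\delta_a$, and
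\[
\int g(s_{m_k},\cdot)\,d\beta_k+\int v_{m_k}\,dK(s_{m_k},\beta_k)
=\int u_{m_k}\,d\beta_k\longrightarrow\bar u(\lambda,a).
\]
The first equality uses the fact that $v_{m_k}$ depends on the next state alone. The first integral tends to $g(s,a)$, and $K(s_{m_k},\beta_k)\Rightarrow_aK(s,a)$ by \eqref{eq:acm}. Lemma~\ref{lem:integral} gives \eqref{eq:feasible}.

\medskip
Step 2. Each action that player $i$ uses in $\alpha_m$ earns $r_{mi}$. Thus $\int\psi(a_i)(q_i-r_{mi})\,d\lambda_m=0$ for every continuous $\psi$ on $X_i$. Passing to the limit, we find that
\begin{equation}\label{eq:indifferent}
\int\bar u_i(\lambda,a_i,a_{-i})\,\alpha_{-i}(da_{-i})=r_i
\end{equation}
for $\alpha_i$-almost every $a_i$.

Given any $b_i\in A_i(s)$, take $b_{mi}\in B_{mi}$ converging to $b_i$. Let $\lambda'$ be a subsequential limit of the distributions of $(a,u_m(a))$ under $\delta_{b_{mi}}\otimes\alpha_{m,-i}$. Its marginal on $X$ is $\delta_{b_i}\otimes\alpha_{-i}$. The equilibrium inequalities give $\int q_i\,d\lambda'\le r_i$. Each point in its support is a limit of points $(a_m,u_m(a_m))$, and so lies in the graph of $G(s,\cdot)$ by Lemma~\ref{lem:integral}. Consequently
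\begin{equation}\label{eq:deviation}
\int p^i_i(s,b_i,a_{-i})\,\alpha_{-i}(da_{-i})\le r_i
\qquad\text{for every }b_i\in A_i(s).
\end{equation}

\medskip
Step 3. We finish as in \citet{SZ1990}. Let $Y_i$ be the set of $a_i\in A_i(s)$ for which \eqref{eq:indifferent} holds and $\bar u(\lambda,a)\in G(s,a)$ for $\alpha_{-i}$-almost every $a_{-i}$. Steps~1 and~2 give $\alpha_i(Y_i)=1$. Define
\[
u(s,\lambda,a)=
\begin{cases}
\bar u(\lambda,a),&\text{if }a\in\prod_jY_j\text{ and }\bar u(\lambda,a)\in G(s,a),\\
p^i(s,a),&\text{if }a_i\notin Y_i\text{ and }a_j\in Y_j\text{ for all }j\ne i,
\end{cases}
\]
and use a fixed measurable selection of $G$ in all other cases. The formula makes sense for every $(s,\lambda)$. It is jointly measurable, since membership in $Y_i$ is defined by integrals of measurable functions against marginals of $\lambda$. Against $\alpha_{-i}$, an action in $Y_i$ earns $r_i$, and any other action earns at most $r_i$ by \eqref{eq:deviation}. Hence $\alpha$ is a Nash equilibrium with payoff $r$.
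\end{proof}

\subsection{Proofs of Theorem~\ref{thm:existence} and Corollary~\ref{cor:mp}}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Write $h=(s_0,\ldots,s_t)\in H_t=S_0\times\cdots\times S_t$. Using $h$ as the state leaves collision probabilities unchanged, so Proposition~\ref{prop:limit} applies with $H_t$ in place of $S_t$.

\emph{Finite approximations.} For each $N$, take a finite $1/N$-dense subset of $X_{ti}$. For each of its points, select measurably a nearest point of $A_{ti}(s)$. The selected points form a finite set $B^N_{ti}(s)$ that is $2/N$-dense in $A_{ti}(s)$.

Fix reference states $\bar s_t\in S_t$, and put $v^N_N(h)=f(h,\bar s_{N+1},\bar s_{N+2},\ldots)$ on $H_N$. For $t=N-1,\ldots,0$ and $h\in H_t$, consider the finite game with action sets $B^N_{ti}(s_t)$ and payoffs
\[
u^N_t(h,a)=g_t(s_t,a)+\int v^N_{t+1}(h,y)\,K_t(dy\mid s_t,a).
\]
Select an equilibrium $\alpha^N_t(h)$ measurably, taking it pure when $s_t$ is not simultaneous. This is possible because the Nash correspondence of a finite game has a closed graph in the payoffs, and the set of simultaneous states is open. Let $v^N_t(h)$ be the equilibrium payoff. Let $\lambda^N_t(h)$ be the distribution of $(a,u^N_t(h,a))$ under $\alpha^N_t(h)$.

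\emph{Limit payoffs.} Let $Q_t(h)$ and $\Lambda_t(h)$ be the sets of limits of $v_t^{N_m}(h_m)$ and of $\lambda_t^{N_m}(h_m)$, respectively, along sequences $N_m\to\infty$ and $h_m\to h$. Both correspondences have nonempty values and closed graphs. Each $r\in Q_t(h)$ is the mean payoff of some $\lambda\in\Lambda_t(h)$. The set of such $\lambda$ has a closed graph in $(h,r)$, so it has a measurable selection $\lambda_t(h,r)$. Denote the marginal of $\lambda_t(h,r)$ on $X_t$ by $\alpha_t(h,r)$. At a date without simultaneous states, this marginal is a limit of Dirac measures and is therefore pure.

Whenever $N_m\to\infty$, the functions $v_{t+1}^{N_m}$ approach $Q_{t+1}$. Thus $\lambda_t(h,r)$ is a limit of finite equilibria at $h$, with $F=Q_{t+1}$. Proposition~\ref{prop:limit} and Mertens's theorem give a measurable function $\rho_t(h,r,a,y)\in Q_{t+1}(h,y)$ such that $\alpha_t(h,r)$ is a Nash equilibrium, with payoff $r$, of the game
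\begin{equation}\label{eq:stage}
a\longmapsto g_t(s_t,a)+\int\rho_t(h,r,a,y)\,K_t(dy\mid s_t,a),\qquad a\in A_t(s_t).
\end{equation}

\emph{Strategies.} Let $r_0$ be a measurable selection of $Q_0$. With $h_t$ denoting the list of states through date $t$, define $r_{t+1}=\rho_t(h_t,r_t,a_t,s_{t+1})$. Then $r_t\in Q_t(h_t)$ is a measurable function of the history. Let $\sigma$ prescribe $\alpha_t(h_t,r_t)$ at date $t$. Iterating the equilibrium property of \eqref{eq:stage} shows that, after any date-$t$ history and for any $N>t$,
\begin{equation}\label{eq:iterate}
\mathbb E^{\tau_i,\sigma_{-i}}\Bigl[\sum_{k=t}^{N-1}g_{ki}+r_{Ni}\Bigr]\le r_{ti}
=\mathbb E^{\sigma}\Bigl[\sum_{k=t}^{N-1}g_{ki}+r_{Ni}\Bigr]
\end{equation}
for every strategy $\tau_i$ of player $i$.

\emph{Verification.} We claim that $r_N\to f(s_0,s_1,\ldots)$ along every path. Fix a path and $\varepsilon>0$. The path has an open neighborhood, restricting only the states through some date $N_0$, on which $f$ is within $\varepsilon$ of its value at the path. For $N'>N\ge N_0$, the vector $v^{N'}_N(h)$ is within $\sum_{k\ge N}\|g_k\|_\infty$ of an average of values of $f$ at paths that begin with $h$. If $h$ is close to $h_N$, all those paths lie in the neighborhood. Every point of $Q_N(h_N)$ is therefore within $\varepsilon+\sum_{k\ge N}\|g_k\|_\infty$ of $f(s_0,s_1,\ldots)$, which proves the claim. Letting $N\to\infty$ in \eqref{eq:iterate}, bounded convergence shows that $\sigma$ is an SPE.
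\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mp}]
Let $\varphi$ be bounded and measurable on $D_t$ and continuous in $a$. Using a dense sequence of measurable selections of $A_t$, one sees that the graph of $\varphi(s,\cdot)$ is a measurable function of $s$, with values in the compact metric space of nonempty compact subsets of $X_t\times[-\|\varphi\|_\infty,\|\varphi\|_\infty]$. Adjoin this function to $S_t$ as a new coordinate. The result is a Borel space with the same Borel sets, on which $A_t$ is continuous and $\varphi$ is jointly continuous. The same construction applies to functions of two action profiles, and to countably many functions at once.

Apply it to the coordinates of $g_t$ and to
\[
\kappa_t(s,a,a')=\sum_yK_t(\{y\}\mid s,a)\,K_t(\{y\}\mid s,a'),
\]
which is continuous in $(a,a')$ by norm continuity. Next apply it to the functions $\int\psi\,dK_t$, where $\psi$ ranges over a countable dense set of continuous functions on the compact space currently containing $S_{t+1}$. Repeat this last operation countably often, at all dates together. In the end each $S_{t+1}$ lies in a countable product of compact spaces. Continuous functions of finitely many factors are dense there, so $K_t$ is weakly continuous. Since $c(K_t(s,\alpha))=\iint\kappa_t(s,a,a')\,\alpha(da)\,\alpha(da')$, condition \eqref{eq:acm} holds and Theorem~\ref{thm:existence} applies.
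\end{proof}

\subsection{Control problems and refinements}

Let $\varphi\colon D_T\to\R$ be bounded and upper semicontinuous. Call $\varphi$ \emph{solvable} if, with $R_T=\varphi$, all infima in \eqref{eq:bellman} are attained for every choice of continuous costs. The functions in \eqref{eq:bellman} are again upper semicontinuous, because $A_t$ is lower hemicontinuous and $K_t$ is weakly continuous.

\begin{lemma}\label{lem:refine}
Let $\Phi$ be a countable family of such functions, possibly at different dates. All members of $\Phi$ are solvable if and only if they are all continuous in some refinement.
\end{lemma}

\begin{proof}
If $\varphi$ is continuous in a refinement, the maximum theorem shows by backward induction that all functions in \eqref{eq:bellman} are continuous there. The infima are then attained.

For the converse, we first show that every $R_t(s,\cdot)$ arising from a solvable $\varphi$ is lower semicontinuous on $A_t(s)$. Otherwise there is an $a$ with
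\[
L:=\liminf_{x\to a}R_t(s,x)<R_t(s,a).
\]
Since $R_t$ is bounded, there is a continuous $\omega\colon[0,1]\to[0,\infty)$ with $\omega(0)=0$ and $R_t(s,x)\ge L-\omega(d(x,a))$ for all $x\in A_t(s)$. The function $R_t$ depends only on later costs, so we may set $\xi_t(x)=\omega(d(x,a))+d(x,a)$. Then $R_t(s,\cdot)+\xi_t$ has infimum $L$ and exceeds $L$ everywhere, contrary to solvability.

Now allow only costs of the form $n\,d(\cdot,b)$, where $n\in\N$ and $b$ belongs to a fixed countable dense subset of the relevant space $X_t$. Let $\mathcal R_t$ and $\mathcal W_t$ be the countable families of functions $R_t$ and $W_t$ obtained from $\Phi$ with these costs. Embed $S_t$ by the map $s\mapsto(s,(W(s))_{W\in\mathcal W_t})$. Its image is the graph of a bounded measurable function in each new coordinate, so it is a Borel space with the same Borel sets. Every $W\in\mathcal W_t$ is continuous in the new topology.

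Let $R\in\mathcal R_t$, and let $(s_m,a_m)\to(s,a)$ in the new topology. Fix $\eta>0$. As $R(s,\cdot)$ is bounded and lower semicontinuous, some $n$ satisfies $R(s,x)+n\,d(x,a)\ge R(s,a)-\eta$ for all $x\in A_t(s)$. Choose $b$ with $n\,d(a,b)<\eta$, and let $W\in\mathcal W_t$ be the value function obtained from $R$ and the cost $n\,d(\cdot,b)$. Then
\[
R(s_m,a_m)\ge W(s_m)-n\,d(a_m,b)\longrightarrow W(s)-n\,d(a,b)\ge R(s,a)-3\eta.
\]
So $R$ is lower semicontinuous in the new topology. It is also upper semicontinuous, hence continuous. This covers the members of $\Phi$.

It remains to prove that $K_t$ is weakly continuous for the new topologies. With $(s_m,a_m)\to(s,a)$ as above, the Skorokhod representation gives random states $y_m\sim K_t(s_m,a_m)$ and $y\sim K_t(s,a)$ such that $y_m\to y$ almost surely in the old topology. Let $W\in\mathcal W_{t+1}$. Upper semicontinuity gives $\mathbb E(W(y_m)-W(y))_+\to0$. Since $\int W\,dK_t$ belongs to $\mathcal R_t$, we also have $\mathbb EW(y_m)\to\mathbb EW(y)$. Hence $W(y_m)\to W(y)$ in $L^1$. It follows that $y_m\to y$ in probability in the new topology.
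\end{proof}

\begin{lemma}\label{lem:anchor}
If the action sets are locally connected, the atoms are anchored, and every $K_t$ is weakly atomically continuous, then \eqref{eq:acm} holds.
\end{lemma}

\begin{proof}
Drop the date, and take $s_m$ and $\alpha_m$ as in \eqref{eq:acm}. Terms with pure $\alpha_m$ are covered by weak atomic continuity, so assume that every $s_m$ is simultaneous.

Let $y$ be an atom of $K(s,a)$ with mass $p$, and let $0<\eta<p/3$. Take a closed ball $B$ around $y$ with $K(B\mid s,a)<p+\eta$. By the Portmanteau theorem and the matching property of \citet{EK1994}, the following holds for all feasible $(s',a')$ near $(s,a)$. The ball has $K(s',a')$-measure below $p+\eta$, and it contains an atom $y(s',a')$ of mass above $p-\eta$. Every other point of $B$ then has mass below $2\eta$.

Local connectedness gives neighborhoods $U'_i$ of $a_i$ and, for large $m$, connected sets $V_{mi}$ with $A_i(s_m)\cap U'_i\subseteq V_{mi}\subseteq A_i(s_m)$, such that these statements apply on $\{s_m\}\times\prod_iV_{mi}$. On $\prod_iV_{mi}$, the mass of a given point of $B$ never lies in $[2\eta,p-\eta]$. By anchoring, it is continuous in each player's action. So $y(s_m,\cdot)$ is constant in each coordinate, and therefore constant on $\prod_iV_{mi}$. As $\alpha_m(\prod_iV_{mi})\to1$, the measure $K(s_m,\alpha_m)$ has an atom in $B$ with mass at least $p-\eta-o(1)$.

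Apply this to finitely many atoms at once, with disjoint balls. Letting $\eta\downarrow0$ and then increasing the number of atoms, we get $\liminf_mc(K(s_m,\alpha_m))\ge c(K(s,a))$. Upper semicontinuity of $c$ gives the opposite inequality for the upper limit.
\end{proof}

The counterexamples will reward a player for dividing a distribution into two parts. Let $S$ be a Borel space with a fixed countable base. For a continuous $w\colon S\to[0,1]$ and $\mu\in\PP(S)$, let $w\mu$ be the measure with density $w$ with respect to $\mu$, and put
\begin{equation}\label{eq:psi}
\Psi_w(\mu)=\sup_{B\text{ Borel}}(w\mu)(B)\,(w\mu)(S\setminus B)
=\sup_{(U,V)}(w\mu)(U)\,(w\mu)(V).
\end{equation}
Here $(U,V)$ ranges over the countably many pairs of disjoint finite unions of basic open sets. The two suprema agree by inner regularity. The second shows that $\Psi_w$ is lower semicontinuous. A \emph{test weight} is a function $w=\min\{1,n\,d(\cdot,S\setminus U)\}$, with $n\in\N$ and $U$ a basic open set. We use the convention $d(y,\varnothing)=1$.

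\begin{lemma}\label{lem:tests}
If $\mu_m\Rightarrow\mu$ and $\Psi_w(\mu_m)\to\Psi_w(\mu)$ for every test weight $w$, then $c(\mu_m)\to c(\mu)$.
\end{lemma}

\begin{proof}
Let $\nu=w\mu_m$, and take a finite measurable partition of $S$. Form a random set $B$ by including each cell independently with probability $\frac12$. The expectation of $\nu(B)\nu(S\setminus B)$ is $\frac14(\nu(S)^2-\sum_{P}\nu(P)^2)$, where the sum runs over the cells. Letting the mesh tend to zero gives
\[
c(w\mu_m)\ge\Bigl(\int w\,d\mu_m\Bigr)^2-4\Psi_w(\mu_m).
\]
Take atoms $y_1,\ldots,y_J$ of $\mu$ and $\eta>0$. Choose disjoint basic open sets $U_j\ni y_j$ with $\mu(U_j\setminus\{y_j\})<\eta$. Choose test weights $w_j$ that vanish off $U_j$ and equal one at $y_j$. Then $\Psi_{w_j}(\mu)\le\eta$, so
\[
\liminf_mc(\mu_m)\ge\liminf_m\sum_{j\le J}c(w_j\mu_m)\ge\sum_{j\le J}\bigl(\mu\{y_j\}^2-4\eta\bigr).
\]
Let $\eta\downarrow0$, increase $J$, and use the upper semicontinuity of $c$.
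\end{proof}

\subsection{Proof of Theorem~\ref{thm:characterization}}

\begin{proof}
Step 1. Suppose that (ii) holds. By Lemma~\ref{lem:refine}, applied to the functions $c\circ K_T$, some refinement makes every transition weakly atomically continuous. Anchoring and local connectedness carry over to it. Lemma~\ref{lem:anchor} then gives (iii).

Suppose that (iii) holds, and take any extension. Give the original coordinate of its states the refined topology. At an inserted stage, no state is simultaneous and the transition is deterministic and continuous. At an original date, the added coordinates do not affect the collision probability. The extension therefore satisfies \eqref{eq:acm}, and Theorem~\ref{thm:existence} gives (i).

From now on we assume (i) and prove (ii). Both constructions below have a finite horizon and add two players, $P$ and $E$. This will also establish the last statement of the theorem.

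\medskip
Step 2. Both constructions end with the following \emph{entry game}, adapted from \citet{CHSX2026}. Its data are a date $T$, a number $\theta\in[0,1]$, and continuous functions $w\colon S_{T+1}\to[0,1]$ and $z\colon S_{T+1}\to[-1,1]$. Just before date $T$, player $E$ chooses $\In$ or $\Out$. After the state $y\in S_{T+1}$ is drawn, $P$ chooses $L$ or $R$, and then $E$ chooses $l$ or $r$. If $E$ chose $\Out$, the payoffs of $P$ and $E$ are $(0,\theta)$. If she chose $\In$, they are $(\theta w(y)q_1,\,w(y)q_2)$, where $(q_1,q_2)$ is given by the table below, with $z=z(y)$:
\[
\begin{array}{c|cc}
 & l & r\\\hline
L & (-z,\ z) & (1,\ 0)\\
R & (z,\ 1-z) & (0,\ 1)
\end{array}
\]
Assume that $\theta w(y)>0$, and let $q(y)$ be the expected entry of the table in an SPE. If $z>0$, player $E$ answers $L$ with $l$ and $R$ with $r$, so $P$ chooses $R$. If $z<0$, her answers are reversed and $P$ chooses $L$. If $z=0$, then either $E$ answers $L$ with $r$ with positive probability, so that $P$ chooses $L$ and $q_2=0$, or she does not, and $q_1=0$. Thus
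\begin{equation}\label{eq:axes}
q\in[0,1]^2,\qquad q_1q_2=0,\qquad
q=(0,1)\text{ if }z>0,\qquad q=(1,0)\text{ if }z<0.
\end{equation}
Where $w(y)=0$, both players get zero, and we may assume \eqref{eq:axes} there as well.

\medskip
Step 3. We show that every collision problem is solvable. Fix a date $T$, a test weight $w$ on $S_{T+1}$, and continuous costs $\xi_0,\ldots,\xi_T$. Enumerate the pairs in \eqref{eq:psi} as $(U_m,V_m)$, and define
\[
z_m(y)=\frac{d(y,S_{T+1}\setminus V_m)-d(y,S_{T+1}\setminus U_m)}{m},\qquad z_\infty=0.
\]
The function $z_m$ is negative on $U_m$ and positive on $V_m$. It is jointly continuous in $y$ and $m\in\N\cup\{\infty\}$.

Before each date $t\le T$, let $P$ announce a recommendation $b_t\in A_t(s_t)$ at the cost $\xi_t(b_t)$. Each original player $i$ has the payoff $-\sum_{t\le T}d(a_{ti},b_{ti})$. After announcing $b_T$, player $P$ chooses $\theta\in[0,1]$ and $m\in\N\cup\{\infty\}$. The entry game with data $(T,\theta,w,z_m)$ follows. This is a game on an extension, so it has an SPE. An original player incurs no further loss if she always follows the recommendations, and a positive loss otherwise. Hence she follows them in every subgame.

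Consider the subgame after $b_T$ has been announced at $s_T$. Put $\mu=K_T(s_T,b_T)$ and $\nu=w\mu$. We claim that $P$'s equilibrium payoff from the entry game is $\Psi_w(\mu)$. After any choice $(\theta,m)$ with $\theta>0$, let $B=\{y:q_1(y)>0\}$. If $E$ enters with positive probability, then \eqref{eq:axes} gives $\theta\le\nu(S_{T+1}\setminus B)$, and $P$ receives at most $\theta\nu(B)\le\Psi_w(\mu)$. If $E$ stays out or $\theta=0$, he receives zero. On the other hand, if he chooses $m$ finite and $0<\theta<\nu(V_m)$, then $E$ strictly prefers to enter and $P$ receives at least $\theta\nu(U_m)$. The claim follows from \eqref{eq:psi}.

Use \eqref{eq:bellman} with $R_T=-\Psi_w\circ K_T$, which is bounded and upper semicontinuous. We argue backward from $t=T$. Net of past costs, recommending $b$ at the state $s\in S_t$ gives $P$ the payoff $-R_t(s,b)-\xi_t(b)$. His equilibrium recommendation is optimal, so the infimum defining $W_t(s)$ is attained and his continuation payoff is $-W_t(s)$. Integration gives the same description at date $t-1$. Every state occurs in some subgame, and the costs were arbitrary. Hence $-\Psi_w\circ K_T$ is solvable.

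There are countably many dates and test weights. By Lemma~\ref{lem:refine}, a single refinement makes all the functions $\Psi_w\circ K_T$ continuous. Lemma~\ref{lem:tests}, applied in the original topology of $S_{T+1}$, shows that each $c\circ K_T$ is continuous in this refinement. By Lemma~\ref{lem:refine} again, every collision problem is solvable.

\medskip
Step 4. We show that the atoms are anchored. Suppose not. Then there are a simultaneous state $s\in S_T$, a profile $a\in A_T(s)$, a state $y$, a player $i$, and actions $b_m\to a_i$ in $A_{Ti}(s)$ along which the mass of $y$ is discontinuous. This mass is upper semicontinuous. After passing to a subsequence, we therefore have, for some $\eta>0$,
\begin{equation}\label{eq:drop}
K_T(\{y\}\mid s,b_m,a_{-i})\le p-\eta,\qquad p:=K_T(\{y\}\mid s,a).
\end{equation}
In particular $b_m\ne a_i$ and $\eta\le p$. Since $s$ is simultaneous, another player $j$ has an action $b'\ne a_j$. Put $\varepsilon=\eta/11$, $\theta=\eta/5$, and $b_\infty=a_i$.

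We first force player $i$ to randomize between $a_i$ and $b_m$. For $m\in\N\cup\{\infty\}$ and $x\in X_T$, define
\begin{gather*}
\chi(x_j)=\frac{d(x_j,a_j)}{d(x_j,a_j)+d(x_j,b')},\qquad
\zeta_m(x_i)=\min\{d(x_i,a_i),d(x_i,b_m)\},\\
\phi_m(x_i)=d(x_i,a_i)-d(x_i,b_m).
\end{gather*}
The original players receive payoffs only at date $T$. They are
\begin{align*}
g_i&=(\chi/\varepsilon-1)\,\zeta_m+(\chi-\varepsilon/2)\,\phi_m,\\
g_j&=-\chi\,(\zeta_m/\varepsilon+\phi_m)-\min\{d(x_j,a_j),d(x_j,b')\},
\end{align*}
and $g_k=-d(x_k,a_k)$ for $k\ne i,j$. These are jointly continuous in $(m,x)$. In a Nash equilibrium at $s$, each $k\ne i,j$ chooses $a_k$. Player $j$ uses only $a_j$, which pays zero, and $b'$, since any other action is strictly worse than one of these two. Let $\pi$ be the probability of $b'$.

Let $m$ be finite and put $\ell=d(a_i,b_m)>0$. The function $\phi_m$ has minimum $-\ell$ at $a_i$ and maximum $\ell$ at $b_m$. If $\pi<\varepsilon/2$, player $i$'s unique best reply is $a_i$. Then $b'$ pays $\ell>0$, which forces $\pi=1$, a contradiction. If $\pi>\varepsilon/2$, comparison with $b_m$ shows that every best reply of $i$ satisfies
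\[
(\pi/\varepsilon-1)\,\zeta_m+(\pi-\varepsilon/2)\,\phi_m\ge(\pi-\varepsilon/2)\,\ell.
\]
Since $\pi/\varepsilon-1<(\pi-\varepsilon/2)/\varepsilon$, this gives $\zeta_m/\varepsilon+\phi_m\ge\ell$. Then $b'$ has a negative payoff, which forces $\pi=0$, again a contradiction. Hence $\pi=\varepsilon/2$. Player $i$ now uses only $a_i$ and $b_m$, and $j$'s indifference requires equal probabilities. The equilibrium is thus unique. It induces a distribution $\mu_m$ of the next state with
\begin{equation}\label{eq:lower}
\mu_m\ge\tfrac14K_T(s,a)+\tfrac14K_T(s,b_m,a_{-i}).
\end{equation}

Let $m=\infty$, so that $\phi_\infty=0$ and $\zeta_\infty=d(\cdot,a_i)$. If $\pi=0$, player $i$ chooses $a_i$. If $\pi>0$, optimality of $b'$ again requires that $i$ choose $a_i$, and optimality of $a_i$ requires $\pi\le\varepsilon$. In every equilibrium, the profile $a$ has probability at least $1-\varepsilon$.

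Choose a continuous $w\colon S_{T+1}\to[0,1]$ with $w(y)=1$ and $\int_{S_{T+1}\setminus\{y\}}w\,dK_T(s,a)<\varepsilon$. Put $\nu_m=w\mu_m$. By \eqref{eq:drop}, \eqref{eq:lower}, and weak continuity,
\[
\nu_m\{y\}\ge p/4,\qquad \liminf_m\nu_m(S_{T+1}\setminus\{y\})\ge\eta/4>\theta.
\]
After discarding finitely many terms, we can choose radii $\rho_m\in(0,1)$ such that $\nu_m\{d(\cdot,y)=\rho_m\}=0$ and $\nu_m\{d(\cdot,y)>\rho_m\}>\theta$. Set
\[
J_m=\theta\,\nu_m\{d(\cdot,y)<\rho_m\}\ge\theta p/4.
\]
Pass to a subsequence, indexed again by $m=1,2,\ldots$, along which $J_m\to J\ge\theta p/4$. Define $z_m=(d(\cdot,y)-\rho_m)/m$ and $z_\infty=0$.

In the game we construct, $P$ chooses $m\in\N\cup\{\infty\}$ before date $T$. He pays $|J_m-J|+1/m$ for a finite $m$ and nothing for $m=\infty$. The entry game with data $(T,\theta,w,z_m)$ follows, and the original players have the payoffs given above. All payoffs are continuous. Consider an SPE and the subgame in which $P$ chooses $m$ at the state $s$. The original players have no later payoffs, so they play a Nash equilibrium of their date-$T$ game.

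If $m$ is finite, \eqref{eq:axes} shows that $E$ strictly prefers to enter. Player $P$ receives $J_m-|J_m-J|-1/m$. This is less than $J$ and converges to $J$.

If $m=\infty$, then after entry the pairs of an action profile and a next state other than $(a,y)$ have total $w$-weighted probability at most $2\varepsilon$. Since $2\varepsilon<\theta$, player $E$ enters with positive probability only if $q_2>0$ after $(a,y)$. In that case $q_1=0$ there, by \eqref{eq:axes}. Player $P$ therefore receives at most $2\varepsilon\theta<\theta p/4\le J$.

So $P$'s payoffs have supremum $J$, and no choice of $m$, pure or mixed, attains it. This contradicts the existence of an SPE. The atoms are anchored, and (ii) holds.
\end{proof}

\end{document}
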